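\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Jump processes with self-interacting drift]{Stationary distributions and scaling limits for jump processes with self-interacting drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a L\'evy process in $\R^d$ with a drift determined by the time it has already spent near its current position. The interaction has finite range, but its sign, shape and strength are arbitrary. We assume that the L\'evy measure dominates a multiple of $|z|^{-d-\alpha}\,dz$ near infinity, where $d>2\alpha$. We prove that the memory seen from the particle eventually coincides with a stationary process, and that the integrated drift satisfies a functional central limit theorem. In particular, Durrett--Rogers polymers driven by such a noise and started from an empty history have the same type of scaling limit as the noise, at every coupling strength. The limit is stable for isotropic stable noise in dimensions $d\ge4$, and it is a nondegenerate Brownian motion if the noise has finite variance, which is possible for $d\ge5$.
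\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Our goal is to describe the long time behavior of a jump process whose drift is generated by its own past, when no invariant measure is known and the interaction is not small. After introducing the model we recall what is known about it, and then explain the results and the method.

The particle $Y_t\in\R^d$ and its memory $S_t:\R^d\to\R^m$ evolve according to
\begin{align}
 dY_t&=dX_t+\Phi(S_t(Y_t))\,dt,\label{eqY}\\
 dS_t(x)&=h(x-Y_t)\,dt.\label{eqS}
\end{align}
Here $X$ is a L\'evy process, $h$ has compact support and $\Phi$ grows at most polynomially. If $m=d$, $\Phi$ is the identity and $S_0=0$, then
\begin{equation}\label{polymer}
 Y_t=X_t+\int_0^t\int_0^u h(Y_u-Y_w)\,dw\,du.
\end{equation}
For Brownian $X$, this is the polymer model of Norris, Rogers and Williams \cite{NRW} and Durrett and Rogers \cite{DR}. With repulsive $h$ it is a continuous version of the ``true'' self-avoiding walk of \cite{APP}. Other choices of $h$ and $\Phi$ give self-attracting and excited processes.

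The system is an infinite dimensional relative of the processes with inert drift studied in \cite{BBCH,BKS}. Burdzy, Kulczycki and Schilling \cite{BKS} considered a stable process on the circle with drift $W'(Y_t)S_t$, where $dS_t=W''(Y_t)\,dt$. They proved that the stationary distribution is unique and that the memory is Gaussian under it. Two such memory variables, with $W=\cos$ and $W=\sin$, produce \eqref{polymer} with $h=\sin$. We ask for the stationary distribution in infinite volume, where one can also ask how far the particle travels.

Gaussian stationary distributions are the main tool in the theory of \eqref{polymer}. They are available when $h=-\nabla V$ and $V$ is positive definite. For Brownian noise they lead to superdiffusive bounds in dimensions one and two \cite{TTV,TV}, to a weak coupling limit in dimension two \cite{CG}, and to the central limit theorem of Horv\'ath, T\'oth and Vet\H{o} \cite{HTV} in dimensions $d\ge3$. In these works $S_0$ is sampled from the Gaussian law. That law is singular with respect to the empty history $S_0=0$, so the results do not apply to \eqref{polymer} as it was originally posed. For the empty history there are strong laws for one-sided or long range interactions on the line \cite{DR,CM,MT}, and localization results for attractive interactions \cite{CLJ}. On the lattice, general self-interacting walks can be treated by the expansion of \cite{HH}, which needs a small parameter.

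We show that long jumps make it possible to dispense with positive definiteness, with the stationary start and with the small parameter. Our only assumption on $X$ is that its L\'evy measure dominates $c_0|z|^{-d-\alpha}\,dz$ near infinity, for some $c_0>0$, however small, and some $\alpha<d/2$. Theorem \ref{stationary} constructs a stationary solution and shows that it attracts every solution with compactly supported initial memory: near the particle, the two memories are eventually \emph{equal}. Theorems \ref{driftclt} and \ref{limit}, our main results, give the law of large numbers and the scaling limit for every $h$ and $\Phi$. For example, if $d\ge5$, then an arbitrarily weak jump component of finite variance, added to a Brownian noise, can make all the processes \eqref{polymer} diffusive. Without the jumps this is false in every dimension; see Remark \ref{needjumps}. We do not know of an earlier limit theorem for \eqref{polymer} which covers all finite range interactions. Our results say nothing about purely Brownian noise or about $d\le2\alpha$. In particular, they do not address the conjecture of \cite{DR} that the symmetric repulsive Brownian polymer on the line has zero speed.

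The proofs rest on a pathwise statement, Proposition \ref{key}. Two solutions with different pasts and the same noise have the same drift at all times in $[0,t]$, apart from a set whose measure is at most a power of $\log t$. The reason is that a jump of length about $r$ occurs once in time $r^\alpha$, and places the particle at a nearly uniform point of a region of volume $r^d$. If the old path occupies volume about $r^\alpha$ in that region, then the new path meets it with probability about $r^{2\alpha-d}$, whatever the shapes of the two paths. Until they meet, the particle moves as if it had no past. The same estimate shows that the path cannot become dense anywhere, which closes the argument.

The use of non-intersection in high dimensions goes back to Erd\H{o}s and Taylor \cite{ET}. The closest earlier argument that we know is that of Bolthausen, Sznitman and Zeitouni \cite{BSZ}, where cut times of free coordinates decouple a walk in a random environment. Our process has no free coordinates, so its self-intersections depend on the drift. An induction which rules out dense regions of the path is used by Elboim and Kozma \cite{EK} for weakly once-reinforced walks. We also use two classical devices, due to Khas'minskii \cite{Kh} and Hyers \cite{Hy}.

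\subsection{Notation}
The following symbols are used throughout.

\medskip
\begin{center}
\begin{footnotesize}
\begin{tabular}{l|p{10cm}}
$B(x,r)$ & the closed ball in $\R^d$ with center $x$ and radius $r$;\\ \hline
$\|\xi\|_q$ & $(\Ee|\xi|^q)^{1/q}$;\\ \hline
$\eta_t$ & $S_t(Y_t+\cdot)$, the memory seen from the particle;\\ \hline
$A_t$ & the integrated drift;\\ \hline
$Y^s$, $\eta^s$, $A^s$ & the same objects for the solution started at time $s$ with zero memory;\\ \hline
$\ell(t)$ & a power of $\log(3+t)$, whose exponent depends only on $d$, $\alpha$ and the growth of $\Phi$, and may increase between occurrences.
\end{tabular}
\end{footnotesize}
\end{center}

\medskip\noindent
A number is \emph{dyadic} if it is an integer power of $2$. We write $c$, $c'$ for positive constants whose values are unimportant. They never depend on time or on the length of a jump.

\section{A jump process with a local memory}\label{sec2}

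Let $h:\R^d\to\R^m$ be Lipschitz with compact support. Let $\Phi:\R^m\to\R^d$ be locally Lipschitz, with $|\Phi(\xi)|\le c(1+|\xi|)^p$ for some $p\ge0$. By an \emph{initial memory} we mean a deterministic Lipschitz function $S_0:\R^d\to\R^m$ with compact support. Let $X$ be a L\'evy process in $\R^d$ whose L\'evy measure $\nu$ satisfies
\begin{equation}\label{tail}
 \nu(dz)\ge c_0|z|^{-d-\alpha}\I_{\{|z|\ge r_0\}}\,dz,\qquad 0<\alpha<d/2,
\end{equation}
for some $c_0>0$ and $r_0\ge1$. We allow $\alpha\ge2$. The Gaussian part of $X$ is arbitrary and may vanish.

We realize $X$ as a sum $X'+J$ of independent L\'evy processes, where $J$ is the compound Poisson process whose L\'evy measure is the right hand side of \eqref{tail}. The pair $(X',J)$ will be called \emph{the noise}. It is indexed by $t\in\R$ and vanishes at time $0$. Let $\calF_t$ be the usual augmentation of the $\sigma$-field generated by its increments before time $t$.

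For dyadic $r\ge r_0$, an \emph{$r$-jump} is a jump of $J$ of length in $[r,2r)$. The $r$-jumps arrive at a rate which is a constant multiple of $r^{-\alpha}$. Their values are symmetric, lie in $B(0,2r)$, and have density at most $cr^{-d}$.

\begin{lemma}\label{existence}
For every initial memory and every path of $X$, the system \eqref{eqY}--\eqref{eqS} has a unique solution on $[0,\infty)$ with $Y_0=0$. It is adapted, and $|\Phi(S_t(Y_t))|\le c(1+t)^p$.
\end{lemma}

\begin{proof}
In terms of the continuous function $A=Y-X$, the system reads
$$
 A_t=\int_0^t\Phi\Big(S_0(X_u+A_u)+\int_0^uh(X_u-X_w+A_u-A_w)\,dw\Big)\,du.
$$
The argument of $\Phi$ is bounded by $\|S_0\|_\infty+u\|h\|_\infty$. Hence, on bounded time intervals, the integrand is Lipschitz as a function of $A|_{[0,u]}$ in the supremum norm. Picard iteration and Gronwall's inequality give the result.
\end{proof}

A solution can be started in the same way at any time $s$, with $Y_s=0$ and with the increments of $X$ after $s$ as the driving path. We put
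$$
 \eta_u=S_u(Y_u+\cdot),\qquad A_u=\int_s^u\Phi(\eta_w(0))\,dw,\qquad u\ge s.
$$
The solution started at time $s$ with zero memory will be called \emph{fresh}, and marked with the superscript $s$. It is a fixed function of the increments of the noise after time $s$. We also use this notation when $s$ is a stopping time. For two functions on $\R^d$, we write $\eta=_\rho\eta'$ if they agree on $B(0,\rho)$, and $\eta\ne_\rho\eta'$ otherwise.

\begin{proposition}\label{key}
Fix two initial memories and numbers $\rho>0$, $q\ge1$ and $0<\gamma<d/\alpha-2$. Let $t\ge3$. Consider two solutions driven by the same noise, started with these memories at deterministic times $s,s'\in[0,t]$.
\begin{enumerate}
\item[\upshape(i)] With probability at least $1-ct^{-q}$,
$$
 \sup_{s\le u\le t}|\eta_u(0)|\le c\ell(t)
 \qquad\text{and}\qquad
 \int_{s\vee s'}^t\I_{\{\eta_u\ne_\rho\eta'_u\}}\,du\le c\ell(t).
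$$
\item[\upshape(ii)] If $s,s'\le t/2$, then
$$
 \Pp\big(\eta_u\ne_\rho\eta'_u\text{ for some }u\in[3t/5,t]\big)\le ct^{-\gamma}.
$$
\end{enumerate}
The constant $c$ does not depend on $s$, $s'$ or $t$.
\end{proposition}

Section \ref{sec3} is devoted to the proof of this proposition. In the rest of the present section we derive the theorems from it. Unless stated otherwise, $(Y,S)$ starts at time $0$.

\begin{theorem}\label{stationary}
There is a solution $(Y^*_t,S^*_t)_{t\in\R}$ of \eqref{eqY}--\eqref{eqS} for which $\eta^*_t=S^*_t(Y^*_t+\cdot)$ is adapted and stationary, and which has the following property. For every initial memory $S_0$, every $\rho>0$ and every $0<\gamma<d/\alpha-2$,
\begin{equation}\label{merge}
 \Pp\big(\eta_u\ne_\rho\eta^*_u\text{ for some }u\ge t\big)\le ct^{-\gamma},\qquad t\ge1.
\end{equation}
In particular, the law $\pi$ of $\eta^*_0$ is a stationary distribution for the memory seen from the particle. For every $S_0$, the law of $\eta_t$ converges to $\pi$ in total variation after restriction to any ball.
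\end{theorem}

\begin{proof}
Let $n\ge2$ be real and $s,s'\in[-2n,-n]$. We move the origin of time to $-2n$ and apply Proposition \ref{key}(ii) with $t=3n$. This gives
\begin{equation}\label{cauchy}
 \Pp\big(\eta^s_u\ne_\rho\eta^{s'}_u\text{ for some }u\in[-n/5,n]\big)\le cn^{-\gamma}.
\end{equation}
By the Borel--Cantelli lemma, almost surely, the functions $(u,x)\mapsto\eta_u^{-2^k}(x)$ are eventually independent of $k$ on every bounded subset of $\R\times\R^d$. Call the limit $\eta^*$. It is adapted and locally Lipschitz in $x$. Put
$$
 Y^*_u=X_u+\int_0^u\Phi(\eta^*_w(0))\,dw,\qquad S^*_u=\eta^*_u(\cdot-Y^*_u).
$$
On bounded sets, this pair agrees with a spatial translate of a fresh solution, so it solves \eqref{eqY}--\eqref{eqS}. By local Lipschitz continuity, its evolution after time $0$ is determined by $\eta^*_0$ and the later noise, and these are independent.

Summing \eqref{cauchy} over dyadic multiples of $n$, we obtain
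\begin{equation}\label{cauchy2}
 \Pp\big(\eta^s_u\ne_\rho\eta^*_u\text{ for some }u\in[-n/5,n]\big)\le cn^{-\gamma},\qquad s\le-n.
\end{equation}
Thus $\eta^*$ is the limit in probability of $\eta^s$ as $s\to-\infty$ through all real numbers. This description commutes with time shifts of the noise. Hence $\eta^*$ is stationary, and \eqref{cauchy2} may be shifted in time.

After a shift by $n$, \eqref{cauchy2} shows that $\eta^0_u=_\rho\eta^*_u$ for all $u\in[n,2n]$, except with probability $cn^{-\gamma}$. Proposition \ref{key}(ii), with $s=s'=0$ and $t=3n/2$, gives the same for $\eta$ and $\eta^0$ on $[n,3n/2]$. Summation over $n=(3/2)^kt$, $k\ge0$, proves \eqref{merge} for $t\ge2$, which suffices.
\end{proof}

The next lemma says that the integrated drift is additive, up to a logarithmic error.

\begin{lemma}\label{additive}
For every initial memory, $q\ge1$ and $0\le s\le t$,
\begin{equation}\label{add}
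 \Big\|\sup_{s\le u\le t}|A_u-A_s-A^s_u|\Big\|_q\le c\ell(t),
 \qquad
 \Big\|\sup_{u\le t}|\Phi(\eta_u(0))|\Big\|_q\le c\ell(t).
\end{equation}
\end{lemma}

\begin{proof}
For $t\le3$ this follows from Lemma \ref{existence}. For $t>3$, apply Proposition \ref{key}(i) to $\eta$ and $\eta^s$. Outside an event of probability $ct^{-q(p+1)}$, both drifts are bounded by $c\ell(t)$, and they differ on a set of times of measure at most $c\ell(t)$. On the exceptional event, both suprema are at most $ct^{p+1}$ by Lemma \ref{existence}.
\end{proof}

We will use the following elementary fact, in the spirit of \cite{Hy}.

\begin{lemma}\label{hyers}
Let $0\le\beta<1$. Suppose that $g:[0,\infty)\to\R$ is locally bounded and
$$
 |g(s+u)-g(s)-g(u)|\le c(1+s+u)^\beta\ell(s+u),\qquad s,u\ge0.
$$
Then there is $a\in\R$ such that $|g(t)-at|\le c'(1+t)^\beta\ell(t)$ for all $t\ge0$. The constant $c'$ depends only on $c$, $\beta$ and $\ell$.
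\end{lemma}

\begin{proof}
Successive terms of the sequence $2^{-k}g(2^kt)$ differ by at most
$$
 c2^{-k}(1+2^{k+1}t)^\beta\ell(2^{k+1}t).
$$
Hence the sequence has a limit $\bar g(t)$, and $|\bar g(t)-g(t)|\le c'(1+t)^\beta\ell(t)$. The function $\bar g$ is additive and locally bounded, so it is linear.
\end{proof}

Weak convergence of processes refers to the Skorokhod space $D([0,\infty),\R^d)$.

\begin{theorem}\label{driftclt}
There are $v\in\R^d$ and a nonnegative definite matrix $\Sigma_A$, not depending on the initial memory, such that $A_t/t\to v$ a.s., and
$$
 \big(n^{-1/2}(A_{nt}-ntv)\big)_{t\ge0}
$$
converges weakly, as $n\to\infty$, to a Brownian motion with covariance matrix $\Sigma_A$. If $X$ is symmetric and $h$ and $\Phi$ are odd, then $v=0$.
\end{theorem}

\begin{proof}
By \eqref{add} with $s=0$, we may assume that $S_0=0$. Then $A^s_{s+u}$ is independent of $\calF_s$ and has the law of $A_u$.

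\medskip\noindent\emph{Step 1}.
By \eqref{add} and Lemma \ref{hyers} with $\beta=0$, there is $v\in\R^d$ such that
\begin{equation}\label{mean}
 |\Ee A_t-tv|\le c\ell(t).
\end{equation}
If $h$ and $\Phi$ are odd, then $-Y$ is the solution driven by $-X$. So $v=0$ if, in addition, $X$ is symmetric.

Put $\bar A_t=A_t-\Ee A_t$. We claim that for every even $q$,
\begin{equation}\label{moments}
 \|\bar A_t\|_q\le c\sqrt t,\qquad t\ge1.
\end{equation}
Let $a_t$ be a coordinate of $\bar A_t$. By \eqref{add}, $a_{2t}=a_t+a'_t+\eps_t$, where $a'_t$ is an independent copy of $a_t$ and $\|\eps_t\|_q\le c\ell(t)$. Thus
$$
 \|a_{2t}\|_2\le\sqrt2\,\|a_t\|_2+c\ell(t).
$$
We divide by $\sqrt{2t}$ and iterate, starting from $t\in[1,2]$, to get \eqref{moments} for $q=2$. Suppose that $q\ge4$ and that \eqref{moments} holds for $q-2$. Since $a_t$ is centered, the binomial formula gives $\Ee(a_t+a'_t)^q\le2\Ee a_t^q+ct^{q/2}$. Hence
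$$
 \|a_{2t}\|_q\le2^{1/q}\|a_t\|_q+c\sqrt t,
$$
and iteration proves \eqref{moments}, because $2^{1/q}<\sqrt2$.

The Borel--Cantelli lemma, \eqref{mean} and \eqref{moments} show that $A_n/n\to v$ a.s.\ along the integers. The second bound in \eqref{add} controls the intermediate times in the same way.

\medskip\noindent\emph{Step 2}.
For later use we prove a joint limit theorem. Let $L$ be a centered, square integrable, vector valued L\'evy process, whose increments over each time interval are given by a fixed, shift covariant function of the increments of the noise over that interval. The choice $L=0$ suffices for the present theorem. Put $U_t=(\bar A_t,L_t)$. By \eqref{add},
$$
 U_{s+u}=U_s+U'_u+\eps_{s,u},\qquad \|\eps_{s,u}\|_2\le c\ell(s+u),
$$
where $U'_u$ has the law of $U_u$ and is independent of $U_s$. By \eqref{moments}, the entries of the covariance matrix of $U_t$ satisfy the hypothesis of Lemma \ref{hyers} with $\beta=1/2$. Therefore, for some matrix $\Sigma$,
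\begin{equation}\label{cov}
 |t^{-1}\Cov(U_t)-\Sigma|\le ct^{-1/2}\ell(t),\qquad t\ge1.
\end{equation}
The constant depends on $L$ only through an upper bound for $\|L_1\|_2$.

\medskip\noindent\emph{Step 3}.
Fix $t_0<\infty$ and let $b=\lfloor n^{3/4}\rfloor$. The vectors
$$
 \xi_j=\big(A^{jb}_{(j+1)b}-\Ee A_b,\ L_{(j+1)b}-L_{jb}\big),\qquad j\ge0,
$$
are independent copies of $U_b$. By \eqref{add},
$$
 \Ee\max_{k\le nt_0/b}\Big|U_{kb}-\sum_{j<k}\xi_j\Big|\le cn^{1/4}\ell(n)=o(\sqrt n).
$$
The family $|U_b|^2/b$, $b\ge1$, is uniformly integrable. For the first component this follows from \eqref{moments}, and for the second from the central limit theorem for $L$, together with convergence of the variances. So the array $(\xi_j/\sqrt n)$ satisfies the Lindeberg condition. By \eqref{cov} and the invariance principle for triangular arrays, its partial sums converge to a Brownian motion with covariance matrix $\Sigma$.

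It remains to bound the oscillation of $U$ inside the blocks $[jb,(j+1)b]$. For $L$, the largest oscillation is $o(\sqrt n)$ in probability, by Donsker's theorem. If $u\le nt_0+b$ is an integer in the $j$-th block, then \eqref{add} and \eqref{moments} give $\|\bar A_u-\bar A_{jb}\|_{10}\le c\sqrt b$. For fixed $\eps>0$, the probability that any of these increments exceeds $\eps\sqrt n$ is at most $cn(b/n)^5$, which tends to $0$. Between consecutive integers we use the second bound in \eqref{add}.

We conclude that $n^{-1/2}U_{n\,\cdot}$ converges weakly to a Brownian motion with covariance matrix $\Sigma$. Together with \eqref{mean}, this proves the theorem.
\end{proof}

\begin{theorem}\label{limit}
The following statements hold for all $h$, $\Phi$ and all initial memories.
\begin{enumerate}
\item[\upshape(i)] Let $X$ be an isotropic $\alpha$-stable process, with $0<\alpha<2$ and $d>2\alpha$. Then $\big(n^{-1/\alpha}(Y_{nt}-ntv)\big)_{t\ge0}$ converges weakly to $X$.
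\item[\upshape(ii)] Let $X$ satisfy \eqref{tail} and $\Ee|X_1|^2<\infty$. Then
$$
 \big(n^{-1/2}(Y_{nt}-nt(v+\Ee X_1))\big)_{t\ge0}
$$
converges weakly to a Brownian motion. Its covariance matrix is strictly positive definite and does not depend on the initial memory.
\end{enumerate}
\end{theorem}

Part (i) covers all $\alpha\in(0,2)$ when $d\ge4$. In part (ii) we necessarily have $2<\alpha<d/2$, and such $\alpha$ exist exactly when $d\ge5$.

\begin{proof}
Since $Y=X+A$, part (i) follows from Theorem \ref{driftclt} and the scaling of $X$. The convergence in (ii) follows from Steps 2 and 3 above, with $L_t=X_t-t\,\Ee X_1$. It remains to show that the limit is nondegenerate. We may assume that $S_0=0$.

Fix a unit vector $e$ and a dyadic $r\ge r_0$. Let $N_t$ be the sum of $e\cdot z$ over the $r$-jumps $z$ in $(0,t]$. This process is centered, and
$$
 \Cov(e\cdot X_t,N_t)=\Var N_t=c'tr^{2-\alpha}.
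$$
Let $0\le k<t$ be integers. By \eqref{add}, we have $A_t=A_k+A^{k+1}_t+\eps_k$, where $\|\eps_k\|_q\le c\ell(t)$. The first two terms are independent of $N_{k+1}-N_k$. Choose $q\ge2\alpha$ and let $q'$ be the conjugate exponent. The number of $r$-jumps in $(k,k+1]$ is Poisson with mean at most $cr^{-\alpha}$, so
$$
 \|N_{k+1}-N_k\|_{q'}\le cr^{1-\alpha/q'}\le cr^{3/2-\alpha}.
$$
H\"older's inequality and summation over $k$ give
$$
 |\Cov(e\cdot A_t,N_t)|\le ct\,\ell(t)\,r^{3/2-\alpha}.
$$
Now apply \eqref{cov} with $L_u=(X_u-u\,\Ee X_1,N_u)$ at time $t=\lceil r^{2\alpha}\rceil$. The constant there is uniform in $r$, because $\Var N_1\le\Ee|X_1|^2$. We get
$$
 \lim_{u\to\infty}u^{-1}\Cov(e\cdot Y_u,N_u)\ge c'r^{2-\alpha}-c\ell(r)\big(r^{3/2-\alpha}+r^{-\alpha}\big).
$$
The right hand side is positive for large $r$. By the Cauchy--Schwarz inequality, $\lim_{u\to\infty}u^{-1}\Var(e\cdot Y_u)>0$.
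\end{proof}

\begin{remark}\label{needjumps}
Theorem \ref{limit}(ii) fails for Brownian $X$ in every dimension. Consider \eqref{polymer} with $h(x)=-x$ for $|x|\le1$. While the path stays in $B(0,1/2)$, its coordinates agree with independent linear self-attracting diffusions. These are centered Gaussian processes which converge a.s.\ as $t\to\infty$; see \cite{CLJ}. A centered Gaussian measure on the separable Banach space $C([0,\infty],\R^d)$ charges every ball about the origin. So, with positive probability, $Y$ never leaves $B(0,1/2)$.
\end{remark}

\begin{remark}
The condition $d>2\alpha$ and the exponent in \eqref{merge} already appear for the noise alone. Let $\Phi=0$, let $X$ be isotropic $\alpha$-stable, and let $h\ge0$ be scalar and not identically zero. Then
$$
 \Ee\int_t^\infty\int_{-\infty}^0h(X_u-X_w)\,dw\,du
 \asymp\int_t^\infty\int_0^\infty(u+w)^{-d/\alpha}\,dw\,du,\qquad t\ge1.
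$$
The left hand side measures how much of the memory from negative times is seen after time $t$. It is infinite for $d\le2\alpha$, and of order $t^{2-d/\alpha}$ otherwise.
\end{remark}

\section{Loss of memory}\label{sec3}

We now prove Proposition \ref{key}. There are three lemmas. The first bounds the volume occupied by the path, uniformly in the size of the drift. The second shows that a long jump is likely to separate the particle from a sparse past forever. The third deduces from this that the past remains sparse. Only at the end do we compare two solutions.

A change of the unit of length by a dyadic factor preserves our assumptions, with different constants. We may therefore assume that $\rho\le1/2$, and that $h$ and both initial memories are supported in $B(0,1/2)$. We increase $r_0$, if necessary, so that still $r_0\ge1$. Until the final proof we consider one solution, started at time $0$.

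Since the drift may be large, the particle can cross a region while spending very little time in it. We therefore add a counting term to the occupation measure. Choose $\delta\in(0,1]$ such that
\begin{equation}\label{delta}
 \delta\,\sup\big\{|\Phi(\xi)|:|\xi|\le\|S_0\|_\infty+\|h\|_\infty\big\}\le1/4.
\end{equation}
Define $\sigma_0=0$,
$$
 \sigma_{i+1}=(\sigma_i+\delta)\wedge\inf\{u>\sigma_i:|X_u-X_{\sigma_i}|>1/4\},
$$
and, for Borel sets $D\subset\R^d$,
$$
 \mu_u(D)=\int_0^u\I_D(Y_w)\,dw+\sum_{i:\,\sigma_i\le u}\I_D(Y_{\sigma_i}).
$$
The variable $\sigma_{i+1}-\sigma_i$ takes values in $(0,\delta]$, is independent of $\calF_{\sigma_i}$, and has the law of $\sigma_1$. Wald's identity therefore gives, for all finite stopping times $s\le T$,
\begin{equation}\label{wald}
 \Ee\big[\mu_T(\R^d)-\mu_s(\R^d)\mid\calF_s\big]\le c\big(1+\Ee[T-s\mid\calF_s]\big).
\end{equation}
Every $r$-jump has length at least $1$, so it occurs at one of the times $\sigma_i$.

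\begin{lemma}\label{cover}
Let $T>0$, $y\in\R^d$ and $r>0$. The set $\{Y_u:u<T\}\cap B(y,r)$ can be covered by at most $\mu_{T-}(B(y,r+2))$ balls of radius $4$. In particular, $\{Y_u:u<T\}$ can be covered by at most $\mu_{T-}(\R^d)$ such balls.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{massnear}
 \mu_u(B(Y_u,2))\ge1,\qquad u\ge0.
\end{equation}
We may suppose that the time spent in $B(Y_u,2)$ before $u$ is less than $1$. Then $|S_w(x)|\le\|S_0\|_\infty+\|h\|_\infty$ for all $w\le u$ and $x\in B(Y_u,1)$.

Let $\sigma_i\le u<\sigma_{i+1}$, so that $|X_w-X_u|\le1/2$ for $w\in[\sigma_i,u]$. Let $w_0$ be the smallest time in $[\sigma_i,u]$ such that $|A_w-A_u|\le1/2$ for all $w\in[w_0,u]$. During $[w_0,u]$ the particle is in $B(Y_u,1)$, so $|A_{w_0}-A_u|\le1/4$ by \eqref{delta}. As $A$ is continuous, this forces $w_0=\sigma_i$. Hence $Y_{\sigma_i}\in B(Y_u,1)$, which proves \eqref{massnear}.

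Now take points of $\{Y_u:u<T\}\cap B(y,r)$ at mutual distances greater than $4$. The balls of radius $2$ about them are disjoint, lie in $B(y,r+2)$, and have $\mu_{T-}$-measure at least $1$. So there are at most $\mu_{T-}(B(y,r+2))$ such points. A maximal family gives the required cover.
\end{proof}

Fix $t\ge3$ and put $K=(\log t)^2$. Let $R_0\ge r_0$ be a dyadic number, to be chosen in \eqref{R0}. We call a measure $\mu$ \emph{sparse} if
$$
 \mu(Q)\le Kr^\alpha\quad\text{for every dyadic cube $Q$ of side $r\ge R_0$}.
$$
Let
$$
 \zeta=\inf\{u\ge0:\mu_u\text{ is not sparse}\}.
$$
On a bounded time interval only finitely many cubes can violate the condition. Thus $\zeta$ is a stopping time and, by right continuity, on $\{\zeta<\infty\}$ some dyadic cube $Q$ of side $r\ge R_0$ has $\mu_\zeta(Q)\ge Kr^\alpha$.

For a finite stopping time $T>0$, let $\Gamma_T$ be the closure of $\{Y_u:u<T\}$, and define the \emph{contact time}
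$$
 \kappa(T)=\inf\{u\ge T:\dist(Y_u,\Gamma_T)\le1\}.
$$
The support of $S_T$ lies within distance $1/2$ of $\Gamma_T$. So $S_T$ vanishes on $B(Y_u,1/2)$ for $T\le u<\kappa(T)$. By uniqueness of solutions,
\begin{equation}\label{fresh}
 \begin{aligned}
 Y_u&=Y_T+Y^T_u&&\text{for }T\le u\le\kappa(T),\\
 \eta_u&=_\rho\eta^T_u&&\text{for }T\le u<\kappa(T).
 \end{aligned}
\end{equation}

We will follow the particle through a sequence of longer and longer jumps. Given a finite stopping time $s\ge0$ and a dyadic $R\ge R_0$, let $T_0$ be the time of the first $R$-jump strictly after $s$. For $k\ge0$, let $T_{k+1}$ be the time of the first $2^{k+1}R$-jump after $T_k$. These times are finite and tend to infinity a.s. Put
$$
 \kappa=\kappa_{s,R}=\inf\big\{\kappa(T_k):k\ge0,\ \kappa(T_k)<T_{k+1}\big\},\qquad\inf\emptyset=\infty.
$$
This is a stopping time. Since $\Gamma_{T_0}\subset\Gamma_{T_k}$ for all $k$, we have
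\begin{equation}\label{order}
 T_0\le\kappa\le\kappa(T_0).
\end{equation}

\begin{lemma}\label{escape}
There are constants $c_1,c_2\ge1$, not depending on $t$, $R_0$, $s$ or $R$, such that the following hold a.s.
\begin{enumerate}
\item[\upshape(i)] $\Pp(\kappa<\zeta\mid\calF_s)\le c_1KR^{2\alpha-d}$.
\item[\upshape(ii)] $\Ee[\mu_\kappa(Q)-\mu_s(Q)\mid\calF_s]\le c_2R^\alpha$ for every cube $Q$ of side $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k$ and write $r=2^kR$ and $T=T_k$. Let $z=Y_T-Y_{T-}$ be the value of the jump at time $T$. Let $\mu'$ be the analogue of $\mu$ for the fresh solution $Y^T$ on the interval $[T,T_{k+1})$, defined with the same $\delta$.

The $\sigma$-field $\calF_{T-}$, the vector $z$ and the increments of the noise after $T$ are independent, and $\calF_s\subset\calF_{T-}$. The fresh solution, the length $T_{k+1}-T$ and the measure $\mu'$ are functions of those increments. By \eqref{wald},
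\begin{equation}\label{freshmass}
 \Ee[\mu'(\R^d)\mid\calF_{T-}]\le cr^\alpha.
\end{equation}
In both parts of the proof we first integrate over $z$, keeping $\calF_{T-}$ and the later increments fixed. Recall that $z$ lies in $B(0,2r)$ and has density at most $cr^{-d}$.

\medskip\textbf{(i)}
By Lemma \ref{cover}, the set $\{Y^T_u:T\le u<T_{k+1}\}$ is covered by balls $B(y_j,4)$, whose number is at most $\mu'(\R^d)$ and whose centers do not depend on $z$. If $\kappa(T)<T_{k+1}$, then \eqref{fresh} shows that for some $j$,
\begin{equation}\label{badz}
 \dist(Y_{T-}+y_j+z,\Gamma_T)\le5.
\end{equation}
We now apply Lemma \ref{cover} to the old path. For fixed $j$, the set of $z\in B(0,2r)$ which satisfy \eqref{badz} has Lebesgue measure at most
$$
 c\,\mu_{T-}\big(B(Y_{T-}+y_j,2r+8)\big).
$$
The last ball is covered by a bounded number of dyadic cubes of side $r$. If $\mu_{T-}$ is sparse, the expression is therefore at most $cKr^\alpha$, wherever $y_j$ lies. Using \eqref{freshmass}, we obtain
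$$
 \Pp\big(\kappa(T_k)<T_{k+1},\ \mu_{T_k-}\text{ is sparse}\mid\calF_s\big)
 \le c\,r^{-d}\cdot Kr^\alpha\cdot r^\alpha.
$$
If $\kappa<\zeta$, then one of these events occurs. As $d>2\alpha$, the sum over $r=2^kR$ is at most $c_1KR^{2\alpha-d}$.

\medskip\textbf{(ii)}
By \eqref{wald}, the interval $(s,T_0)$ contributes at most $cR^\alpha$ to the conditional expectation. Since $T$ is one of the times $\sigma_i$, the later times $\sigma_i$ are exactly those used to define $\mu'$. By \eqref{fresh}, the mass added to $Q$ during $[T,T_{k+1})\cap[0,\kappa]$ is at most $\mu'(Q-Y_{T-}-z)$. Fubini's theorem gives
$$
 \int_{\R^d}\mu'(Q-Y_{T-}-z)\,dz=R^d\mu'(\R^d).
$$
By \eqref{freshmass}, this interval thus contributes at most $cR^dr^{\alpha-d}$. The sum over $r=2^kR$ is at most $cR^\alpha$.
\end{proof}

We now take $R_0$ to be the smallest dyadic number with $R_0\ge r_0$ and
\begin{equation}\label{R0}
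 c_1KR_0^{2\alpha-d}\le1/4.
\end{equation}
Then $R_0\le cK^{1/(d-2\alpha)}$, so $R_0$ is bounded by a multiple of a power of $\log t$.

\begin{lemma}\label{sparse}
For every $q\ge1$ we have $\Pp(\zeta\le t)\le ct^{-q}$.
\end{lemma}

\begin{proof}
Put $\theta=\zeta\wedge t$, and fix a dyadic cube $Q$ of side $R\ge R_0$. Let
$$
 M=\sup_s\big\|\Ee[\mu_\theta(Q)-\mu_s(Q)\mid\calF_s]\big\|_\infty,
$$
where the supremum is over stopping times $0\le s\le\theta$. By \eqref{wald}, $M<\infty$. With $\kappa=\kappa_{s,R}$ we have
$$
 \mu_\theta(Q)-\mu_s(Q)\le\mu_\kappa(Q)-\mu_s(Q)
 +\I_{\{\kappa<\theta\}}\big(\mu_\theta(Q)-\mu_{\kappa\wedge\theta}(Q)\big).
$$
Condition the last term on $\calF_{\kappa\wedge\theta}$. Lemma \ref{escape} and \eqref{R0} then give $M\le c_2R^\alpha+M/4$. Hence
\begin{equation}\label{Mbound}
 M\le2c_2R^\alpha.
\end{equation}
This bound does not contain the factor $K$ from the definition of sparseness.

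We turn \eqref{Mbound} into an exponential tail estimate by the argument of \cite{Kh}. Let $b=4c_2R^\alpha+1$ and
$$
 s_j=\inf\{u:\mu_u(Q)\ge R^\alpha+jb\},\qquad j\ge0.
$$
The process $\mu_u(Q)$ starts at a value at most $1$ and has jumps of size at most $1$, so $\mu_{s_j}(Q)\le R^\alpha+jb+1$. By \eqref{Mbound} and Markov's inequality,
$$
 \Pp(s_{j+1}\le\theta)\le\tfrac12\,\Pp(s_j\le\theta),
 \qquad
 \Pp(s_0\le\theta)\le R^{-\alpha}\,\Ee\mu_t(Q).
$$
Since $b\le5c_2R^\alpha$ and $K\ge1$, it follows that
$$
 \Pp\big(\mu_\theta(Q)\ge KR^\alpha\big)\le ce^{-c'K}R^{-\alpha}\,\Ee\mu_t(Q).
$$
We sum over all dyadic cubes of side $R$, and then over all dyadic $R\ge R_0$. By \eqref{wald},
$$
 \Pp(\zeta\le t)\le ce^{-c'K}\,\Ee\mu_t(\R^d)\le cte^{-c'K}.
$$
As $K=(\log t)^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
It suffices to consider large $t$. After a shift of time, the preceding lemmas apply to each of the two solutions. We use common values of $\delta$, $c_1$, $c_2$ and $R_0$, and mark the objects belonging to the second solution with a prime. By Lemma \ref{sparse},
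\begin{equation}\label{bothsparse}
 \Pp(\zeta\wedge\zeta'\le t)\le ct^{-q}.
\end{equation}
Let $\tau\ge s\vee s'$ be a finite stopping time, and let $T_0$ be the time of the first $R$-jump after $\tau$. The time $T_0$ and the fresh solution started at $T_0$ depend only on $\tau$ and the noise. They are therefore the same for the two solutions. By \eqref{fresh} and \eqref{order},
\begin{equation}\label{agree}
 \eta_u=_\rho\eta^{T_0}_u=_\rho\eta'_u
 \qquad\text{for }T_0\le u<\kappa_{\tau,R}\wedge\kappa'_{\tau,R}.
\end{equation}

\medskip\textbf{(i)}
For $u<\zeta$, the measure $\mu_u$ gives mass at most $cKR_0^\alpha$ to every unit ball. Hence
$$
 |\eta_u(0)|\le\|S_0\|_\infty+cKR_0^\alpha\|h\|_\infty\le c\ell(t).
$$
Together with \eqref{bothsparse}, this proves the first assertion.

For the second, put $\theta=\zeta\wedge\zeta'\wedge t$ and define
$$
 \tau_0=s\vee s',\qquad
 \tau_{j+1}=\kappa_{\tau_j,R_0}\wedge\kappa'_{\tau_j,R_0}\wedge t.
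$$
Thus, after each contact, both solutions wait for the next $R_0$-jump. By Lemma \ref{escape}(i) and \eqref{R0},
$$
 \Pp(\tau_{j+1}<\theta\mid\calF_{\tau_j})\le1/2.
$$
The sequence $(\tau_j)$ is nondecreasing, so $\Pp(\tau_n<\theta)\le2^{-n}$. Take $n=\lceil K\rceil$. By \eqref{bothsparse}, $\tau_n=t$ except with probability $ct^{-q}$.

Let $D_j$ be the waiting time from $\tau_j$ to the next $R_0$-jump. It is exponentially distributed, with mean at most $cR_0^\alpha$. So $D_j\le KR_0^\alpha$ for all $j<n$, except with probability $ne^{-c'K}\le ct^{-q}$. By \eqref{agree}, $\eta_u=_\rho\eta'_u$ for $\tau_j+D_j\le u<\tau_{j+1}$. Outside the exceptional events, therefore,
$$
 \int_{s\vee s'}^t\I_{\{\eta_u\ne_\rho\eta'_u\}}\,du\le\sum_{j<n}D_j\le nKR_0^\alpha\le c\ell(t).
$$

\medskip\textbf{(ii)}
Take $\tau=t/2$, and let $R$ be the dyadic number with $t/K\le R^\alpha<2^\alpha t/K$. For large $t$ we have $R\ge R_0$. Moreover, $\Pp(T_0>3t/5)\le e^{-c'K}$. By Lemma \ref{escape}(i) and \eqref{bothsparse}, applied with an exponent $q\ge\gamma$,
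$$
 \Pp\big(\kappa_{\tau,R}\wedge\kappa'_{\tau,R}\le t\big)
 \le2c_1K(t/K)^{2-d/\alpha}+ct^{-q}\le ct^{-\gamma}.
$$
The assertion now follows from \eqref{agree}.
\end{proof}

\end{document}
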